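\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\one}{\mathbf1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G_s}
\newcommand{\supp}{\operatorname{supp}}
\title[A resolvent proof of fractional volume criteria]{A resolvent proof of the volume criteria for fractional Lane--Emden supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
Let $0<s<1$ and $q>1$. Cheng proved that $(-\Delta)^su\ge u^q$ has no nonzero nonnegative supersolution on a complete Riemannian manifold whose ball volumes satisfy $\int_1^\infty R^{2sq-1}V(R)^{1-q}\,dR=\infty$, and that the same holds for the normalized Laplacian of a weighted graph. We give a short proof of both theorems, for all the original classes of supersolutions. It uses no extension variable, Caccioppoli inequality, or dyadic decomposition. The geometry enters through one test of the resolvent equation of the ordinary Laplacian.
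\end{abstract}
\maketitle

\section{Introduction}
A space whose balls grow slowly cannot carry a positive supersolution of a superlinear elliptic inequality. This note concerns the form that this principle takes for
\[
 A^su\ge u^q,\qquad 0<s<1,\quad q>1,
\]
where $A^s$ is the spectral power of the nonnegative Laplacian $A$ of a complete manifold or a weighted graph. A criterion involving only the volumes $V(R)$ of concentric balls was recently found by Cheng \cite{Cheng}. Our purpose is to give a simpler proof of it.

For $s=1$ on manifolds, Grigor'yan and Sun \cite{GS} determined the sharp power and logarithmic growth of $V$ that rules out positive supersolutions. Building on the potential theory of Kalton and Verbitsky \cite{KV}, Grigor'yan, Sun, and Verbitsky \cite{GSV} obtained an integral criterion under volume doubling and a Poincar\'e inequality. Qin and Sun \cite{QS} have since proved integral volume criteria for local semilinear and quasilinear problems on general complete manifolds.

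For $s<1$, the integral below appears, again under doubling and a Poincar\'e inequality, in work of Gu, Huang, and Sun; see the account in \cite[Section 1]{Cheng}. Cheng used the extension of Caffarelli--Silvestre \cite{CS} and Stinga--Torrea \cite{ST} to prove a recurrence test for $A^s$ on arbitrary complete manifolds \cite{ChengRec}, and then the following theorem. The notions of supersolution are recalled in Definition~\ref{def:super}.

\begin{maintheorem}[Cheng \cite{Cheng}]\label{thm:manifold}
Let $A=-\Delta$ be the Friedrichs Laplacian of a smooth complete connected Riemannian manifold $M$ of positive dimension and with empty boundary. Let $V(R)$ be the volume of the geodesic ball of radius $R$ about a point $o$. Suppose that $0<s<1$, $q>1$, and
\begin{equation}\label{eq:integral}
 \int_1^\infty\frac{R^{2sq-1}}{V(R)^{q-1}}\,dR=\infty.
\end{equation}
If $u\ge0$ is a weak or a finite Green integral supersolution of $A^su\ge u^q$, then $u=0$ almost everywhere.
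\end{maintheorem}

On graphs with $s=1$, Gu, Huang, and Sun \cite{GHS} treated power-logarithmic growth under an ellipticity condition and conjectured a series criterion. Gu, Hao, Huang, and Sun \cite{GHHS} proved the conjecture by decomposing the Green current into paths, which bounds the $\ell^q$ norm of the Green function from below. The fractional counterpart reads as follows.

\begin{maintheorem}[Cheng \cite{Cheng}]\label{thm:graph}
Consider an infinite connected locally finite undirected graph $X$ with no loops and with edge weights $c_{xz}=c_{zx}\in(0,\infty)$. Let
\[
 \mu(x)=\sum_zc_{xz},\qquad Pv(x)=\frac1{\mu(x)}\sum_zc_{xz}v(z),\qquad A=I-P,
\]
and let $V(R)$ be the $\mu$-measure of the closed combinatorial ball of radius $R$ about a vertex $o$. Suppose that $0<s<1$, $q>1$, and
\begin{equation}\label{eq:series}
 \sum_{n=1}^\infty\frac{n^{2sq-1}}{V(n)^{q-1}}=\infty.
\end{equation}
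If $u\ge0$ is a pointwise, weak, or finite Green integral supersolution of $A^su\ge u^q$, then $u\equiv0$.
\end{maintheorem}

As in \cite{GHHS,Cheng}, we play an upper bound for the $L^q$ norm of a Green potential against a lower bound. The lower bound is the main difficulty. In \cite{Cheng} it requires the extension problem with its trace and energy identities, a weighted Caccioppoli inequality on annuli and a discrete version of it, estimates for a horizontal and a vertical flux, and a summation over dyadic scales. We replace all of this by the inequality
\begin{equation}\label{eq:intro}
 \norm{(A+R^{-2})^{-1}f}_q\ge c_q\,\frac{R^2}{V(R)^{1-1/q}}\int f\,d\mu,
\end{equation}
valid for $R\ge3$ and bounded $f\ge0$ supported within distance $R/3$ of $o$. It does not involve $s$, and it follows by testing the resolvent equation once and completing a square. Minkowski's inequality in the variable $R$ then turns \eqref{eq:intro} into the volume integral. For the upper bound, a level-set estimate takes the place of the weighted norm inequality and duality argument of \cite{Cheng}. Compact manifolds need no separate argument.

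Several ingredients are borrowed. The convex truncation in Lemma~\ref{lem:green} is the device of \cite[Section 2]{Cheng}, used with exponent one, and rests on the C\'ordoba--C\'ordoba inequality \cite{CC}. The level-set estimate in Lemma~\ref{lem:upper} is a version of Hopf's maximal ergodic inequality, proved in the manner of Garsia \cite{Garsia}; weak-type bounds for ratios of potentials also occur in Quinn and Verbitsky \cite{QV}. Testing with a bounded function of the solution, as in Lemma~\ref{lem:resolvent}, comes from the Boccardo--Gallou\"et theory of equations with measure data \cite{BG,BDGO}. Integrals of resolvent norms are a classical tool for fractional powers \cite{Komatsu}. We prove what we need from these sources, and assume only the standard facts on heat kernels, Sobolev spaces, and elliptic regularity stated in Section~\ref{sec:upper}.

\section{Conventions and the nonlinear upper bound}\label{sec:upper}
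Fix $0<s<1$ and $q>1$. From now on $X$ is either the manifold of Theorem~\ref{thm:manifold}, with Riemannian measure $\mu$, or the graph of Theorem~\ref{thm:graph}. The balls $B_R=\{x:d(o,x)\le R\}$ are compact, and $V(R)=\mu(B_R)$. Norms and null sets refer to $\mu$, so on a graph ``almost everywhere'' means everywhere. A \emph{test function} is an element of $C_c^\infty(M)$, or a finitely supported function on the graph.

The operator $A$ is associated with the form
\[
 \cE(v,w)=\int_M\langle\nabla v,\nabla w\rangle\,d\mu
 \qquad\text{or}\qquad
 \cE(v,w)=\sum_{\{x,z\}}c_{xz}\bigl(v(x)-v(z)\bigr)\bigl(w(x)-w(z)\bigr),
\]
where each edge is counted once. Its domain $\cF$ is $W_0^{1,2}(M)$ or $\ell^2(X,\mu)$. This space contains the compactly supported Lipschitz functions. It also contains $\Phi(w)$ whenever $0\le w\in\cF$ and $\Phi$ is smooth on $[0,\infty)$ with bounded derivative and $\Phi(0)=0$; on a manifold, $\nabla\Phi(w)=\Phi'(w)\nabla w$. The semigroup $T_t=e^{-tA}$ has a nonnegative symmetric kernel with $T_t1\le1$, and hence contracts every $L^r$, $1\le r\le\infty$. See \cite{Grigoryan} for the manifold case. For measurable $v\ge0$ put
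\[
 \cG v(x)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}T_tv(x)\,dt\in[0,\infty].
\]
For any nonnegative self-adjoint operator $L$ and $\phi\in D(L^s)$, the spectral theorem gives
\begin{equation}\label{eq:power}
 L^s\phi=\frac s{\Gamma(1-s)}\lim_{\delta\downarrow0}\int_\delta^\infty(\phi-e^{-tL}\phi)\,\frac{dt}{t^{1+s}}\qquad\text{in }L^2.
\end{equation}
If $\psi\ge0$ is a test function, then $|\psi-T_t\psi|\le\min\{t\norm{A\psi}_\infty,\norm\psi_\infty\}$. Thus $A^s\psi$ is bounded, and it is nonpositive off $\supp\psi$. On a graph, the binomial series gives $A^s=I-K_s$, where $K_s=\sum_{n\ge1}\bigl|\binom sn\bigr|P^n$ has a nonnegative symmetric kernel with respect to $\mu$.

\begin{definition}\label{def:super}
Let $u\ge0$ be measurable and finite almost everywhere.
\begin{enumerate}
\item It is a \emph{Green integral supersolution} if $u\ge\cG(u^q)$ almost everywhere.
\item It is a \emph{weak supersolution} if $u\in L^1_{\mathrm{loc}}$ and $\int uA^s\psi\,d\mu\ge\int u^q\psi\,d\mu$ for all test functions $\psi\ge0$. The first integral is well defined in $[-\infty,\infty)$.
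\item On a graph, it is a \emph{pointwise supersolution} if $K_su<\infty$ and $u-K_su\ge u^q$ at all vertices.
\end{enumerate}
\end{definition}
These are the classes considered in \cite{Cheng}. A pointwise supersolution is weak, because $\int\psi K_su\,d\mu=\int uK_s\psi\,d\mu$ by Tonelli's theorem.

In this section we approximate $\cG$ by bounded operators. Exhaust $X$ by sets $\Omega_1\subset\Omega_2\subset\cdots$ that are finite on a graph, and open, relatively compact, and smoothly bounded on a manifold. If $M$ is compact, take $\Omega_j=M$. Let $A_{\Omega_j}$ be the Dirichlet Laplacian on $L^2(\Omega_j)$; on a graph this is $I-P_j$ with $P_j=\one_{\Omega_j}P\one_{\Omega_j}$. Set
\[
 A_j=A_{\Omega_j}+\frac1j,\qquad T_t^j=e^{-tA_j},\qquad
 G_j=A_j^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}T_t^j\,dt,
\]
and extend functions and kernels by zero outside $\Omega_j$. The Dirichlet heat kernels are nonnegative and increase to the kernel of $T_t$. On a manifold this is the construction of the minimal heat kernel \cite{Dodziuk,Grigoryan}, and on a graph it follows from $e^{-tA_{\Omega_j}}=e^{-t}\sum_nt^nP_j^n/n!$. Consequently
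\begin{equation}\label{eq:monotone}
 0\le T_t^jv\uparrow T_tv,\qquad 0\le G_jv\uparrow\cG v\qquad(v\ge0).
\end{equation}
On a manifold we also use elliptic regularity up to the boundary: every function in $\bigcap_kD(A_j^k)$ is smooth on $\overline\Omega_j$ and vanishes on $\partial\Omega_j$.

The first lemma leaves only one class of supersolutions to consider.

\begin{lemma}\label{lem:green}
Every weak supersolution is a Green integral supersolution.
\end{lemma}
\begin{proof}
Let $u$ be a weak supersolution and $h\ge0$ a test function. Take $j$ with $\supp h\subset\Omega_j$, and put $\phi=G_jh\ge0$. Fix a smooth convex function $F$ on $[0,\infty)$ with $F=0$ on $[0,1]$ and $F'=1$ on $[2,\infty)$. Then $F_n(r)=F(nr)/n$ satisfies $0\le F_n'\le1$ and $F_n(r)\to r$.

The function $\psi=F_n(\phi)$ is a nonnegative test function. This is clear on a graph. On a manifold, $h$ and therefore $\phi$ belong to $\bigcap_kD(A_j^k)$, so $\phi$ is smooth in $\Omega_j$ and $\{\phi\ge1/n\}$ is a compact subset of $\Omega_j$.

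Since $T_t^j1\le1$ and $F_n(0)=0$, Jensen's inequality gives $T_t\psi\ge T_t^j\psi\ge F_n(T_t^j\phi)$. By convexity,
\[
 \psi-T_t\psi\le F_n(\phi)-F_n(T_t^j\phi)\le F_n'(\phi)\,(\phi-T_t^j\phi)\qquad\text{on }X.
\]
Applying \eqref{eq:power} to $A$ and to $A_j$, we get $A^s\psi\le F_n'(\phi)h\le h$ almost everywhere. Hence
\[
 \int u^qF_n(G_jh)\,d\mu\le\int uh\,d\mu.
\]
Let $n\to\infty$ using Fatou's lemma, and then $j\to\infty$ using \eqref{eq:monotone}. By symmetry,
\[
 \int h\,\cG(u^q)\,d\mu=\int u^q\,\cG h\,d\mu\le\int hu\,d\mu<\infty.
\]
As $h$ is arbitrary, $\cG(u^q)$ is locally integrable and at most $u$ almost everywhere.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $u$ be a Green integral supersolution, and let $f$ be bounded and compactly supported with $0\le f\le u^q$. Then
\begin{equation}\label{eq:upper}
 \norm{\cG f}_q^q\le\frac q{q-1}\int f\,d\mu.
\end{equation}
\end{lemma}
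\begin{proof}
We first observe that every real $h\in L^2(\Omega_j)$ satisfies
\begin{equation}\label{eq:hopf}
 \int_{\{G_jh>0\}}h\,d\mu\ge0.
\end{equation}
Indeed, let $\phi=G_jh$ and $E=\{\phi>0\}$, a set of finite measure. Then
\[
 \int_ET_t^j\phi\,d\mu\le\int T_t^j(\phi_+)\,d\mu\le\int\phi_+\,d\mu=\int_E\phi\,d\mu.
\]
Pairing formula \eqref{eq:power} for $h=A_j^s\phi$ with $\one_E$ proves \eqref{eq:hopf}.

Now write $m=\int f\,d\mu$ and take $j$ with $\supp f\subset\Omega_j$. Put $\sigma_j=\min\{u^q,j\}\one_{\Omega_j}$ and $\rho_j=G_jf/u$, with $\rho_j=0$ where $u=0$. Both $G_jf$ and $G_j\sigma_j$ are at most $\cG(u^q)\le u$. So, up to null sets, $\rho_j\le1$ and
\[
 \{\rho_j>\tau\}\subset\{G_j(f-\tau\sigma_j)>0\}\qquad(\tau>0).
\]
Inequality \eqref{eq:hopf} with $h=f-\tau\sigma_j$ therefore gives $\tau\int_{\{\rho_j>\tau\}}\sigma_j\,d\mu\le m$, and
\[
 \int\rho_j^q\sigma_j\,d\mu
 =\int_0^1q\tau^{q-1}\int_{\{\rho_j>\tau\}}\sigma_j\,d\mu\,d\tau
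 \le qm\int_0^1\tau^{q-2}\,d\tau=\frac{qm}{q-1}.
\]
By \eqref{eq:monotone}, $\rho_j^q\sigma_j$ increases to $(\cG f)^q$ almost everywhere, and \eqref{eq:upper} follows.
\end{proof}

\section{A resolvent lower bound}\label{sec:lower}
The opposite estimate is linear and makes no reference to a supersolution. It is the whole-space counterpart of \cite[Proposition 3.1]{Cheng}.

\begin{proposition}\label{prop:lower}
Let $R_0\ge1$, and let $f\ge0$ be bounded and supported in $B_{R_0}$, with $m=\int f\,d\mu>0$. Then
\begin{equation}\label{eq:lower}
 m^q\int_{3R_0}^\infty\frac{R^{2sq-1}}{V(R)^{q-1}}\,dR\le C_{s,q}\norm{\cG f}_q^q,
\end{equation}
where $C_{s,q}<\infty$ depends only on $s$ and $q$.
\end{proposition}

Fix such an $f$. For $R>0$ we consider
\begin{equation}\label{eq:resolvent}
 w_R=(A+R^{-2})^{-1}f=\int_0^\infty e^{-t/R^2}T_tf\,dt.
\end{equation}
This is a nonzero nonnegative element of $\cF\cap L^q$, and
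\begin{equation}\label{eq:weak}
 \cE(w_R,v)+R^{-2}\int w_Rv\,d\mu=\int fv\,d\mu\qquad(v\in\cF).
\end{equation}

\subsection{The estimate at one radius}
We test \eqref{eq:weak} with a cutoff minus a bounded increasing function of $w_R$. The subtracted term costs at most half of the mass of $f$, and it supplies a negative square that absorbs the gradient of $w_R$.

\begin{lemma}\label{lem:resolvent}
Put $C_q=2^q\bigl(2+\frac9{q-1}\bigr)$. For every $R\ge3R_0$,
\begin{equation}\label{eq:one-radius}
 mR^2\le C_q\,V(R)^{1-1/q}\norm{w_R}_q.
\end{equation}
\end{lemma}
\begin{proof}
Write $w=w_R$ and $a=V(R)^{-1/q}\norm w_q\in(0,\infty)$. Define
\[
 \eta(x)=\min\Bigl\{1,\Bigl(2-\frac{3d(o,x)}R\Bigr)_+\Bigr\},\qquad
 \Phi(r)=\frac12\Bigl(1-\Bigl(1+\frac ra\Bigr)^{1-q}\Bigr)\quad(r\ge0).
\]
The cutoff $\eta$ is $(3/R)$-Lipschitz, equals one on $\supp f$, and vanishes where $d(o,x)\ge2R/3$. The function $\Phi$ is concave, with $\Phi(0)=0$, $0\le\Phi\le\frac12$, and
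\[
 \frac1{\Phi'(r)}=\frac{2a}{q-1}\Bigl(1+\frac ra\Bigr)^q.
\]
Thus $v=\eta-\Phi(w)$ belongs to $\cF$, with $v\ge\frac12$ on $\supp f$ and $v\le\one_{B_R}$ on $X$. From \eqref{eq:weak},
\begin{equation}\label{eq:tested}
 \frac m2\le\cE(w,v)+R^{-2}\int_{B_R}w\,d\mu.
\end{equation}
We claim that
\begin{equation}\label{eq:square}
 \cE(w,v)\le\frac9{4R^2}\int_{B_R}\frac{d\mu}{\Phi'(w)}.
\end{equation}

\smallskip\noindent\textit{On a manifold.}
It suffices to integrate the pointwise inequality
\[
 \langle\nabla w,\nabla v\rangle=\langle\nabla w,\nabla\eta\rangle-\Phi'(w)|\nabla w|^2\le\frac{|\nabla\eta|^2}{4\Phi'(w)}.
\]

\smallskip\noindent\textit{On a graph.}
Name the ends of each edge so that $b=w(x)-w(z)\ge0$, and put $\beta=\eta(x)-\eta(z)$. Concavity gives $\Phi(w(x))-\Phi(w(z))\ge\Phi'(w(x))\,b$. The contribution of the edge to $\cE(w,v)$ is therefore at most
\[
 c_{xz}\bigl(b\beta-\Phi'(w(x))\,b^2\bigr)\le\frac{c_{xz}\,\beta^2}{4\Phi'(w(x))}.
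\]
Here $|\beta|\le3/R$, and $\beta\ne0$ forces $d(o,x)<2R/3+1\le R$. Grouping the edges by $x$ and using $\sum_zc_{xz}=\mu(x)$ proves \eqref{eq:square}.

\smallskip\noindent\textit{Conclusion in both cases.}
Insert \eqref{eq:square} into \eqref{eq:tested} and use $w\le a(1+w/a)^q$. This gives
\[
 mR^2\le\Bigl(2+\frac9{q-1}\Bigr)\,a\int_{B_R}\Bigl(1+\frac wa\Bigr)^qd\mu.
\]
Since $\norm{w/a}_q=V(R)^{1/q}$, the last integral is at most $2^qV(R)$. Hence $mR^2\le C_q\,aV(R)$, which is \eqref{eq:one-radius}.
\end{proof}

\subsection{Integration over the radius}
Both $w_R$ and $\cG f$ are integrals of the same nonnegative functions $T_tf$, so they can be compared at each point.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
With $k(r)=r^{1-s}e^{-r}$, formula \eqref{eq:resolvent} becomes
\[
 R^{2s-2}w_R(x)=\int_0^\infty k(t/R^2)\,t^{s-1}T_tf(x)\,dt.
\]
The quantity
\[
 \kappa=\int_0^\infty k(t/R^2)^q\,\frac{dR}R=\frac12\int_0^\infty r^{(1-s)q}e^{-qr}\,\frac{dr}r
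\]
is independent of $t>0$, and it is finite because $s<1$. Minkowski's integral inequality in $L^q(dR/R)$ yields
\[
 \int_0^\infty\bigl(R^{2s-2}w_R(x)\bigr)^q\,\frac{dR}R\le\kappa\,\bigl(\Gamma(s)\,\cG f(x)\bigr)^q\qquad(x\in X).
\]
Integrating in $x$ and applying Lemma~\ref{lem:resolvent}, we obtain
\[
 m^q\int_{3R_0}^\infty\frac{R^{2sq-1}}{V(R)^{q-1}}\,dR
 \le C_q^q\int_{3R_0}^\infty\norm{R^{2s-2}w_R}_q^q\,\frac{dR}R
 \le C_q^q\,\kappa\,\Gamma(s)^q\,\norm{\cG f}_q^q.\qedhere
\]
\end{proof}

\section{Proof of the two theorems}

\begin{proof}[Proof of Theorems~\ref{thm:manifold} and~\ref{thm:graph}]
On a graph, $V(R)=V(n)$ and $R^{2sq-1}\ge\frac12n^{2sq-1}$ whenever $1\le n\le R<n+1$. So \eqref{eq:series} implies \eqref{eq:integral}, and we may assume \eqref{eq:integral} in both settings.

Let $u$ belong to one of the classes in Definition~\ref{def:super}. By the remark after that definition and Lemma~\ref{lem:green}, it is a Green integral supersolution. If $u>0$ on a set of positive measure, then $f=\min\{u^q,1\}\one_{B_{R_0}}$ has mass $m\in(0,\infty)$ for some $R_0\ge1$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper} give
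\[
 m^q\int_{3R_0}^\infty\frac{R^{2sq-1}}{V(R)^{q-1}}\,dR\le C_{s,q}\norm{\cG f}_q^q\le\frac{q\,C_{s,q}}{q-1}\,m<\infty.
\]
The integral over $[1,3R_0]$ is also finite, since $V(1)>0$. This contradicts \eqref{eq:integral}.
\end{proof}

\section*{Use of AI tools}
This note, including its proofs, was written by an AI model.

\end{document}
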